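\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\DR}{\overline{\mathrm{DR}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The all-loop NSVZ scheme for an arbitrary invariant regularization and its exact relation to the $\DR$ scheme in the non-Abelian case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For non-Abelian ${\cal N}=1$ supersymmetric theories, an all-loop prescription giving the NSVZ scheme has been available only with the higher covariant derivative regularization. We construct such a prescription for any regularization that preserves supersymmetry and gauge invariance. It is a normalization condition for the two-point function of the background gauge superfield, calculated with a covariant infrared cutoff. The deviation of any other scheme from the NSVZ equation is expressed in all loops through one finite function of the couplings. For dimensional reduction this function is the residue of the simple pole of vacuum supergraphs in a constant $\ep$-scalar background. This gives the finite renormalization from the $\DR$ scheme to the NSVZ scheme in every order in which dimensional reduction is applicable. The result reproduces the general three-loop $\DR$ $\beta$-function, the four-loop results for ${\cal N}=1$ SQED and for the leading Yukawa terms, and the all-loop $\beta$-function of SQED at large $N_f$.
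\end{abstract}

\section{Introduction}

The renormalization of ${\cal N}=1$ supersymmetric gauge theories obeys several exact statements. The superpotential has no divergent corrections \cite{GSR}, the triple gauge-ghost vertices are finite \cite{St16}, and the $\beta$-function is tied to the anomalous dimension $\gamma_\phi$ of the matter superfields by the NSVZ equation \cite{NSVZ,Jones,SV}. For a simple group $G$ of dimension $r$ and matter in a representation $R$ it reads
\begin{equation}\label{NSVZ}
\frac{\beta}{\alpha^2}=-\frac{b+\tr\big(C(R)\gamma_\phi\big)/r}{2\pi(1-C_2\alpha/2\pi)},\qquad b\equiv 3C_2-T(R),
\end{equation}
where $C(R)=T^AT^A$, $\tr(T^AT^B)=T(R)\delta^{AB}$ and $C_2=T(Adj)$.

Eq.~(\ref{NSVZ}) is true only for special renormalization prescriptions, called the NSVZ schemes. The $\DR$ scheme, which is based on dimensional reduction \cite{Siegel79} and is used in most practical calculations, is not one of them. It violates Eq.~(\ref{NSVZ}) from three loops on. The redefinition of $\alpha$ that restores the equation has been found order by order, through four loops \cite{JJN,JJP}.

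An all-loop prescription for non-Abelian theories was obtained by Stepanyantz \cite{St20}. He showed that Eq.~(\ref{NSVZ}) holds in the HD+MSL scheme, in which the theory is regularized by higher covariant derivatives and only powers of $\ln\Lambda/\mu$ are subtracted. Recent multiloop calculations \cite{SS22,JS26} rest on this result. Its proof uses the reduction of four-dimensional loop integrals to integrals of total derivatives, and it does not apply to dimensional reduction. For that regularization no all-loop prescription has been known \cite{St19}; a three-loop one for SQED was given in \cite{AGKS}. A prescription that does not refer to a regularization, the on-shell scheme, has been found in the Abelian case \cite{KKS}.

The problem for dimensional reduction was already posed by Jack, Jones and North \cite{JJN}. Grisaru, Milewski and Zanon had shown that beyond one loop the divergences are proportional to the square of the $\ep$-dimensional part of the vector connection \cite{GMZ}. The authors of \cite{JJN} suggested combining this fact with the 't~Hooft pole equations, and reported that they had not succeeded. Later the redefinition was related to the renormalization of the $\ep$-scalar mass, by means of a proposed exact formula for the soft scalar masses in the NSVZ scheme \cite{JJP}.

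In this paper we remove the restriction to higher derivatives and solve this problem. The results are the following.

1. For any invariant regularization and any subtraction scheme of the class described in section \ref{Sec_Theory}, in all loops
\begin{equation}\label{Main}
\frac{\beta}{\alpha^2}=-\frac{b+\tr\big(C(R)\gamma_\phi\big)/r-df/d\ln\mu}{2\pi(1-C_2\alpha/2\pi)}.
\end{equation}
Here $f$ is a finite function of the couplings, defined by the zero-momentum limit of one two-point function with an infrared cutoff. It does not depend on the cutoff.

2. The equation $f=0$ is a normalization condition that can always be imposed, and it gives an NSVZ scheme. Starting from any other scheme, this one is reached by the finite renormalization
\begin{equation}\label{Map}
\frac{2\pi}{\alpha'}+C_2\ln\alpha'=\frac{2\pi}{\alpha}+C_2\ln\alpha+f.
\end{equation}

3. In the $\DR$ scheme $f=-\kappa_1$, where $\kappa_1$ is the residue of the simple pole of vacuum supergraphs, taken at second order in a constant $\ep$-scalar background.

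The first two statements need only the existence of an invariant regularization. The third shares the usual limitation of dimensional reduction, which is recalled in section \ref{Sec_Theory}.

The derivation uses several known ideas. The infrared origin of the higher-loop terms in Eq.~(\ref{NSVZ}) was explained in \cite{SV}, and their relation to the rescaling anomaly in \cite{AM}. Coordinate-dependent couplings were used to explain the form of this equation in \cite{AGLR,KRS}. A relation between the effective charge and vacuum supergraphs of dimensionally reduced theories was studied in \cite{SmV}, and vacuum supergraphs are the main tool of \cite{St20,St19}. The covariant cutoff and the equation for its variation come from the exact renormalization group \cite{Wetterich}. For SQED a $\beta$-function of the NSVZ form was obtained from such an equation in \cite{FRG}.

The paper is organized as follows. In section \ref{Sec_Theory} we describe the theory and define $f$. Section \ref{Sec_Zero} contains two auxiliary statements about supergraphs at vanishing external momentum. They are used in section \ref{Sec_Main} to derive Eq.~(\ref{Main}). The NSVZ scheme is constructed in section \ref{Sec_Scheme}, and dimensional reduction is considered in section \ref{Sec_DRED}. In section \ref{Sec_Checks} the results are compared with known calculations.

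\section{${\cal N}=1$ gauge theories with an invariant regularization and an infrared cutoff}\label{Sec_Theory}

\subsection{The theory and its renormalization}

We consider the massless renormalizable theory with an anomaly-free representation $R$, quantized by the background superfield method as in \cite{St20}. We work in Euclidean space, with $\int d^4\theta\,\theta^2\bar\theta^2=1$. The action is
\begin{align}
S={}&\frac{1}{e_0^2}S_W-\int d^8z\,\phi^{*}e^{2{\cal F}(V)}e^{2\bm V}\phi-\Big(\frac13\lambda_0^{ijk}\int d^6z\,\phi_i\phi_j\phi_k+\mbox{c.c.}\Big)\nonumber\\
&+S_{\rm gf}+S_{\rm FP}+S_{\rm NK},\qquad\qquad S_W=\int d^4x\,\Big(\frac14F_{mn}^AF_{mn}^A-\frac12D^AD^A+\ldots\Big).
\end{align}
Here $\bm V$ is the background gauge superfield, $V=e_0V^AT^A$ is the quantum one, and $\alpha_0=e_0^2/4\pi$. The function ${\cal F}(V)$ accounts for the nonlinear renormalization of $V$. The gauge fixing term is background covariant and is proportional to $1/\xi_0$, with $\xi_0=1$ for the Feynman gauge. The last two terms are the actions for the Faddeev--Popov ghosts $c,\bar c$ and for the Nielsen--Kallosh ghosts. The renormalized gauge parameter $\xi>0$ and the parameters of ${\cal F}$ are denoted collectively by $Y$.

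The renormalization constants are defined by
\begin{equation}
\alpha=Z_\alpha\alpha_0,\quad \xi=Z_\xi\xi_0,\quad V^A=Z_VV_R^A,\quad \bar c\,c=Z_c\,\bar c_Rc_R,\quad \phi=Z_\phi^{1/2}\phi_R .
\end{equation}
We call a regularization \emph{invariant} if it has two properties.

(i) The regularized theory depends only on the bare parameters. It is manifestly supersymmetric and background gauge invariant, and it satisfies the Slavnov--Taylor identities.

(ii) Its divergences are removed by the above constants and by the renormalization of $\lambda$ and $Y$. As usual, the counterterms do not depend on the infrared behaviour of the propagators \cite{IRR}.

The Slavnov--Taylor identities and the superspace Feynman rules imply that the superpotential, the gauge fixing term and the triple gauge-ghost vertices are finite \cite{GSR,St16}. Hence one can choose
\begin{equation}\label{Constraints}
\lambda^{ijk}=(Z_\phi^{1/2})_m{}^i(Z_\phi^{1/2})_n{}^j(Z_\phi^{1/2})_p{}^k\lambda_0^{mnp},\qquad Z_\xi Z_V^2=1,\qquad Z_\alpha=Z_c^2Z_V^2 .
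\end{equation}
As in \cite{St20}, we consider only schemes of this kind. In a minimal scheme the conditions (\ref{Constraints}) hold automatically.

The derivative $d/d\ln\mu$ is always taken at fixed bare parameters, and
\begin{equation}
\beta=\frac{d\alpha}{d\ln\mu},\quad \gamma_V=\frac{d\ln Z_V}{d\ln\mu},\quad \gamma_c=\frac{d\ln Z_c}{d\ln\mu},\quad
\gamma_\phi=Z_\phi^{-1/2}\frac{dZ_\phi}{d\ln\mu}Z_\phi^{-1/2}.
\end{equation}
In particular, $\tr(C(R)\gamma_\phi)=d\,\tr(C(R)\ln Z_\phi)/d\ln\mu$. Eq.~(\ref{Constraints}) gives $Z_\alpha Z_\xi=Z_c^2$, so that after the regularization is removed
\begin{equation}\label{Ghost}
\frac{d\ln(\alpha\xi)}{d\ln\mu}=2\gamma_c .
\end{equation}

The higher covariant derivative regularization of \cite{St20} is invariant. In dimensional reduction the $D$-algebra is four-dimensional and the loop integrals are taken in $d=4-2\ep$ dimensions. These rules can become ambiguous in high orders \cite{Siegel80}; see \cite{CM} for a recent discussion of supersymmetry in this regularization. Our statements about dimensional reduction refer to the orders in which its rules are consistent and give (i) and (ii). The same is assumed whenever the $\DR$ $\beta$-function is defined by supergraphs.

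\subsection{The infrared cutoff}\label{Sub_Cutoff}

Let $\Phi=(V_R,\phi_R,c_R,\bar c_R)$. Let $S_2$ be the part of the classical action quadratic in $\Phi$, taken in the Feynman gauge, in an arbitrary background and without counterterms. Its propagators $\Delta$ have the form \cite{Superspace}
\begin{equation}
\Delta_V\propto(-\Box_V)^{-1}\delta^8,\qquad \Delta_{\phi},\,\Delta_c\propto\bar\nabla^2(-\Box_-)^{-1}\nabla^2\delta^8 .
\end{equation}
Here $\nabla$ and $\bar\nabla$ are the background covariant derivatives. On chiral superfields $\bar\nabla^2\nabla^2=16\Box_+$, and on antichiral ones $\nabla^2\bar\nabla^2=16\Box_-$. The operators $\Box_V$ and $\Box_\pm$ reduce to $\partial^2$ at $\bm V=0$.

Take a smooth function $\rho(x)\ge0$ which is positive at $x=0$ and vanishes for $x>m^2$. We add to the action a quadratic term $\Delta S=\frac12\Phi\,{\bm R}\,\Phi$ whose effect on every propagator is the replacement
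\begin{equation}\label{Cutoff}
-\Box\ \to\ -\Box+\rho(-\Box).
\end{equation}
For $V_R$ this is a momentum-dependent mass term. For the matter superfields
\begin{equation}
\Delta S_\phi=-\int d^8z\,\phi_R^*\,e^{2\bm V}\,\frac{\rho(-\Box_+)}{-\Box_+}\,\phi_R ,
\end{equation}
and the ghosts are treated in the same way. The function $\rho$ may differ for $V$, $c$ and $\phi$. For $\phi$ it may be a Hermitian matrix commuting with $G$. The new propagators are denoted by $\Delta_\rho$.

The term $\Delta S$ is supersymmetric and background gauge invariant. It breaks the BRST symmetry, but it vanishes at large momenta. Therefore, by (ii), the counterterms are those of the original theory.

Expanded in $\bm V$, each $\Delta_\rho$ is a polynomial in the spinor derivatives whose coefficients are \emph{smooth} functions of the momenta. This remains true after the two-point vertex proportional to $1/\xi-1$ is summed. Indeed, at $\bm V=0$ the transverse and longitudinal parts of the gauge propagator become $1/(k^2+\rho)$ and $1/(k^2/\xi+\rho)$. Their difference contains the factor $k^2$, which cancels the pole of the projectors. Thus there are no infrared divergences, and the renormalized vertex functions of $\Phi$ are smooth.

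Let $\Gamma[S+\Delta S]$ be the effective action at vanishing quantum superfields. We define
\begin{equation}\label{Gamma_Rho}
\Gamma_\rho[\bm V]\equiv\Gamma[S+\Delta S]-\frac12\,\mathrm{STr}\ln\big(\Delta\,\Delta_\rho^{-1}\big).
\end{equation}
The last term does not depend on the couplings or on $\mu$. It cancels an identical term in $\Gamma[S+\Delta S]$. So $\Gamma_\rho$ is the sum of the classical term, the ordinary one-loop determinant of the Feynman gauge, and all 1PI supergraphs that have the propagators $\Delta_\rho$ and at least one vertex from $S-S_2$.

By gauge invariance, the part of $\Gamma_\rho$ quadratic in $\bm V$ is obtained from that of $S_W$ by multiplying by a function $d_\rho^{-1}(p)/4\pi$. Only the one-loop determinant is singular at $p=0$. Hence, after the ultraviolet regularization is removed,
\begin{equation}\label{A_Definition}
2\pi d_\rho^{-1}(p)=b\Big(\ln\frac p\mu-1\Big)+A+o(1),\qquad p\to0 .
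\end{equation}
The function $f$ is defined by
\begin{equation}\label{f_Definition}
A\equiv\frac{2\pi}{\alpha}-C_2\ln\xi+f .
\end{equation}
It is a formal power series in $\alpha$ and $\lambda\lambda^*$. Like the renormalization group functions in \cite{St20}, it is allowed to depend on $Y$. A priori it also depends on $\rho$ and $\mu$.

\section{Supergraphs at vanishing external momentum}\label{Sec_Zero}

To find $d_\rho^{-1}$ it is enough to take $\bm V=vH$, where $H$ is one of the generators $T^A$. A gauge transformation then shifts $v$ by the sum of a chiral and an antichiral superfield. For any matrix $M$ commuting with $G$ we have $\tr(H^2M)=\tr(C(R)M)/r$.

\subsection{Integrals over the full superspace}\label{Sub_Full}

Consider an expression
\begin{equation}\label{Density}
-\int d^8z\,{\cal K}(z).
\end{equation}
We call the density ${\cal K}$ \emph{regular} if two conditions hold. It is a gauge invariant scalar superfield. Its part quadratic in $v$ is a combination of spinor derivatives of two $v$'s, with coefficients smooth in their momenta.

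A regular density can be expanded in the number of derivatives, and each order is a local gauge invariant polynomial. Gauge transformations act by shifts, so this polynomial depends only on the invariant linear combinations of derivatives of $v$.

The derivatives of dimension at most 1 are $v$, $D_\alpha v$, $\bar D_{\dot\alpha}v$, $D^2v$, $\bar D^2v$, $D_\alpha\bar D_{\dot\alpha}v$ and $\bar D_{\dot\alpha}D_\alpha v$. In four dimensions they are all shifted independently. Thus the invariants begin with $W_\alpha$ and $\bar W_{\dot\alpha}$, of dimension $3/2$, and the quadratic part of ${\cal K}$ begins with dimension 3. The functional $S_W$ would require a density of dimension 2. Therefore, \emph{in four dimensions a regular density does not contribute to $d_\rho^{-1}$ at $p\to0$.}

In dimensional reduction the superfields do not depend on $2\ep$ of the coordinates. The corresponding components $\Sigma_i$ of the vector connection are gauge invariant and have dimension 1. They are the only new invariants of dimension at most 1, so that
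\begin{equation}\label{Kappa}
{\cal K}^{(2)}=\frac{\kappa}{16\pi^2}\,\Sigma_i\Sigma_i+(\mbox{terms of higher dimension}).
\end{equation}
The new term satisfies the identity \cite{GMZ}
\begin{equation}\label{Identity}
\int d^dx\,d^4\theta\,\Sigma_i\Sigma_i=2\ep\,S_W .
\end{equation}
Its normalization can be read off from the auxiliary field. Since $\Sigma_i=A_i\pm\theta\sigma_i\bar\theta D+\ldots$, each of the $2\ep$ components contributes $-D^2/2$. From Eqs.~(\ref{Density})--(\ref{Identity}), the contribution of a regular density is
\begin{equation}\label{Epsilon_Kappa}
\delta\big(2\pi d_\rho^{-1}\big)\Big|_{p=0}=-\ep\kappa .
\end{equation}
If $\kappa$ is finite, this vanishes at $\ep\to0$, as in four dimensions.

The coefficient $\kappa$ can be found in a background with constant $\Sigma_i$. There $W_\alpha=0$, and the only effect of the background is to shift the momentum of a line with $H$-charge $q$,
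\begin{equation}\label{Shift}
k\to\hat k=k+q\Sigma,\qquad \hat k^2=k^2+q^2\Sigma^2 .
\end{equation}

\subsection{Traces over chiral superfields}\label{Sub_Chiral}

Let $h(x)$ be a smooth decreasing function. The trace $\mathrm{Tr}\,h(-\Box_V)$ over unconstrained superfields has a regular density and does not contribute at $p\to0$.

The trace $\mathrm{Tr}_+h(-\Box_+)$ over chiral superfields is different. If $h(0)=0$, then $h(x)=xh_1(x)$ with a smooth $h_1$, and
\begin{equation}
h(-\Box_+)=-\frac1{16}\bar\nabla^2h_1(-\Box_-)\nabla^2 .
\end{equation}
The factor $\bar\nabla^2$ completes the chiral measure to the full one, and the density is regular. Hence for a general $h$ the contribution is proportional to $h(0)$.

The coefficient is fixed by one example. For $h=\ln[(x+m_1^2)/(x+m_2^2)]$ the trace is the difference of the one-loop actions of two multiplets $R+\bar R$ with the masses $m_1$ and $m_2$. It contributes $2T(R)\ln(m_2/m_1)=-T(R)h(0)$ to $2\pi d^{-1}(0)$. Therefore, also for a matrix $h$ commuting with $G$,
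\begin{equation}\label{Chiral_Trace}
\mathrm{Tr}_+h(-\Box_+):\qquad \delta\big(2\pi d^{-1}\big)\Big|_{p=0}=-\frac1r\,\tr\big(C(R)\,h(0)\big).
\end{equation}
This is the usual coefficient of the Konishi anomaly \cite{Konishi}.

\section{The all-loop relation between the $\beta$-function and the anomalous dimension}\label{Sec_Main}

\subsection{Independence of the infrared cutoff}

Under a variation of the cutoff,
\begin{equation}\label{Flow_Full}
\delta\Gamma[S+\Delta S]=\frac12\,\mathrm{STr}\big(\delta{\bm R}\;{\cal G}\big),
\end{equation}
where ${\cal G}$ is the exact propagator of $\Phi$ in the background \cite{Wetterich}. The momentum in this trace is restricted to a bounded region. So the ultraviolet regularization can be removed inside the trace. We write
\begin{equation}
{\cal G}=\Delta_\rho+\Delta_\rho{\cal T}\Delta_\rho,\qquad {\cal T}=-\Pi+\Pi\Delta_\rho\Pi-\ldots,
\end{equation}
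where $\Pi$ is the renormalized self-energy, including the vertex proportional to $1/\xi-1$. The first term of ${\cal G}$ gives the variation of the term subtracted in Eq.~(\ref{Gamma_Rho}). Using $\delta\Delta_\rho=-\Delta_\rho\,\delta{\bm R}\,\Delta_\rho$, we obtain
\begin{equation}\label{Flow}
\delta\Gamma_\rho=-\frac12\,\mathrm{STr}\big(\delta\Delta_\rho\,{\cal T}\big).
\end{equation}

The right hand side has a regular density. For the gauge superfield the density is the kernel of $\delta\Delta_\rho{\cal T}$ at coinciding points. For a chiral superfield $\delta\Delta_\rho$ begins with $\bar\nabla^2$, which completes the measure of the trace, and the density is the remaining kernel at coinciding points. In both cases it is gauge invariant, because $\delta\Delta_\rho$ and ${\cal T}$ are covariant. It is finite and smooth, because it is the integral of a finite smooth function over a bounded region.

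By section \ref{Sub_Full}, Eq.~(\ref{Flow}) gives $\delta A=0$. Any two cutoffs can be joined by linear interpolation, so $A$ does not depend on $\rho$. In particular, it does not depend on the scale $m$. Since $A$ is dimensionless, it has no explicit dependence on $\mu$ either. Thus
\begin{equation}
f=f(\alpha,\lambda,Y).
\end{equation}

\subsection{The renormalization group equation}

Now let us rescale the cutoff in the action only, keeping the subtracted term in Eq.~(\ref{Gamma_Rho}) fixed:
\begin{equation}
\delta\rho_V=\sigma_V\rho,\qquad\delta\rho_c=\sigma_c\rho,\qquad\delta\rho_\phi=\sigma_\phi\rho .
\end{equation}
Here $\rho$ is a scalar function, and $\sigma_\phi$ is a Hermitian matrix commuting with $G$. The variation (\ref{Flow_Full}) is the sum of the expression (\ref{Flow}), which does not contribute, and
\begin{equation}
\frac12\,\mathrm{STr}\big(\delta{\bm R}\,\Delta_\rho\big)=\frac{\sigma_V}2\,\mathrm{Tr}\,h(-\Box_V)+\mathrm{Tr}^{R}_+\big(\sigma_\phi h(-\Box_+)\big)-2\sigma_c\mathrm{Tr}^{Adj}_+h(-\Box_+),
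\end{equation}
where $h(x)=\rho(x)/(x+\rho(x))$. The factor $-2$ counts the two anticommuting superfields $c$ and $\bar c$. As $h(0)=1$, section \ref{Sub_Chiral} gives
\begin{equation}\label{Rescaling}
\delta\big(2\pi d_\rho^{-1}\big)\Big|_{p\to0}=-\frac1r\,\tr\big(C(R)\sigma_\phi\big)+2C_2\sigma_c .
\end{equation}

Let us change $\mu$ at fixed bare parameters, $\rho$ and $p$. By (i), the action $S$ written in terms of the bare superfields does not change. The term $\Delta S$ does change, because it is written in terms of the renormalized ones. In the bare variables it contains $Z_V^{-2}$, $Z_c^{-1}$ and $Z_\phi^{-1}$. Therefore, $d/d\ln\mu$ acts as the above rescaling with
\begin{equation}
\sigma_V=-2\gamma_V,\qquad\sigma_c=-\gamma_c,\qquad\sigma_\phi=-\gamma_\phi .
\end{equation}
Substituting Eq.~(\ref{A_Definition}) into Eq.~(\ref{Rescaling}), we find
\begin{equation}
\frac{dA}{d\ln\mu}=b+\frac1r\,\tr\big(C(R)\gamma_\phi\big)-2C_2\gamma_c .
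\end{equation}
The ghost anomalous dimension is eliminated by Eq.~(\ref{Ghost}). With the definition (\ref{f_Definition}) this gives
\begin{equation}\label{Exact}
\frac{d}{d\ln\mu}\Big(\frac{2\pi}{\alpha}+C_2\ln\alpha+f\Big)=b+\frac1r\,\tr\big(C(R)\gamma_\phi\big).
\end{equation}
The derivative of the first two terms is $-2\pi(1-C_2\alpha/2\pi)\beta/\alpha^2$. So Eq.~(\ref{Exact}) is Eq.~(\ref{Main}).

\section{NSVZ scheme for an arbitrary invariant regularization}\label{Sec_Scheme}

According to Eq.~(\ref{Main}), a scheme is NSVZ if and only if $df/d\ln\mu=0$. In particular, an NSVZ scheme is obtained in all loops if the renormalized coupling is defined by the condition
\begin{equation}\label{Prescription}
\lim_{p\to0}\Big[\,2\pi d_\rho^{-1}(p)-b\Big(\ln\frac p\mu-1\Big)\Big]=\frac{2\pi}{\alpha}-C_2\ln\xi .
\end{equation}
The finite parts of $Z_\phi$ and $Z_c$ remain arbitrary. The constants $Z_V$ and $Z_\xi$ are fixed by Eq.~(\ref{Constraints}).

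This condition can always be satisfied. Starting from any scheme, we define $\alpha'$ by Eq.~(\ref{Map}). That equation has a unique formal solution $\alpha'=\alpha(1-\alpha f/2\pi+\ldots)$. We keep $Z_\phi$, $Z_c$ and $\lambda$ unchanged and set
\begin{equation}
\xi'=\xi\,\alpha/\alpha',\qquad Z_V'=Z_V(\alpha'/\alpha)^{1/2}.
\end{equation}
The conditions (\ref{Constraints}) are preserved. The only change in $\Delta S$ is a rescaling of $\rho_V$, and by Eq.~(\ref{Rescaling}) it does not affect $A$. Therefore,
\begin{equation}
A=\frac{2\pi}{\alpha'}+C_2\ln\alpha'-C_2\ln(\alpha\xi)=\frac{2\pi}{\alpha'}-C_2\ln\xi',
\end{equation}
which is Eq.~(\ref{Prescription}).

If $b\ne0$ and $f$ does not depend on $Y$, this condition is also necessary, up to an additive constant. Suppose that $df/d\ln\mu=0$, and let $f_n$ be the lowest nonconstant homogeneous part of $f$. Then $f_n$ is conserved by the one-loop flow. Write $f_n=\alpha^kP(\lambda,\lambda^*)+O(\alpha^{k+1})$ with $P\neq0$. The polynomial $P$ is conserved by the one-loop flow at $\alpha=0$. Along that flow the matrix $N_i{}^j\equiv\lambda^*_{imn}\lambda^{jmn}$ satisfies
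\begin{equation}
\frac{d\,\tr N}{d\ln\mu}=\frac{3}{4\pi^2}\,\tr N^2\ge\frac{3\,(\tr N)^2}{4\pi^2\dim R},
\end{equation}
so all trajectories tend to $\lambda=0$ in the infrared. Hence $P$ is constant and $f_n\propto\alpha^n$. But $\alpha^n$ is not conserved for $b\neq0$, and so $f$ is constant.

In these terms, the result of \cite{St20} says that $df/d\ln\mu=0$ in the HD+MSL scheme. This agrees with section \ref{Sub_Full}, by which a multiloop supergraph that converges in four dimensions cannot contribute to $A$.

\section{NSVZ scheme for dimensional reduction}\label{Sec_DRED}

In the $\DR$ scheme
\begin{equation}\label{Bare}
\frac{2\pi}{\alpha_0}=\mu^{-2\ep}\Big(\frac{2\pi}{\alpha}+\frac{b}{2\ep}+\sum_{k\ge1}\frac{a_k}{\ep^k}\Big),
\end{equation}
where the $a_k$ start at two loops. We denote by $\int_k$ the loop integral with the standard $\DR$ normalization.

Every supergraph with the propagators $\Delta_\rho$ and at least one vertex can be written in the form (\ref{Density}). To do this we write one vertex as an integral over the full superspace and leave its position unintegrated. At a Yukawa vertex the measure is completed by the factor $\bar\nabla^2$ of an adjacent propagator. The density is regular for $\ep\ne0$, so Eq.~(\ref{Epsilon_Kappa}) applies graph by graph. Now, however, $\kappa$ has poles. The quantum corrections in $\Gamma_\rho$ fall into three groups.

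The first is the one-loop determinant of the Feynman gauge. Its contribution to $2\pi d_\rho^{-1}$ is
\begin{equation}
-\frac b{2\ep}+b\Big(\ln\frac p\mu-1\Big)+O(\ep).
\end{equation}

The second consists of the one-loop supergraphs built only from the vertex proportional to $1/\xi-1$. This vertex contains the sum of the chiral and antichiral projectors. Each of them gives $-1/\hat k^2$ at coinciding $\theta$, so that
\begin{equation}
{\cal K}=\sum_{q\in Adj}\int_k\frac1{\hat k^2}\,\ln\frac{\hat k^2/\xi+\rho(\hat k^2)}{\hat k^2+\rho(\hat k^2)} .
\end{equation}
At large momenta the logarithm equals $-\ln\xi$. The ultraviolet pole of $\int_k\hat k^{-2}$ is $-q^2\Sigma^2/(16\pi^2\ep)$, and $\sum q^2=C_2$. By Eq.~(\ref{Epsilon_Kappa}) this group contributes $-C_2\ln\xi$.

The third consists of the supergraphs with $L\ge2$ loops and of all supergraphs with counterterm vertices. Together they give the vacuum supergraphs with $L\geq2$ loops in the gauge $\xi$, with all subdivergences subtracted. We write their total coefficient (\ref{Kappa}) as
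\begin{equation}
\kappa=\sum_{k\ge1}\frac{\kappa_k}{\ep^k}+\mbox{finite terms}.
\end{equation}

Adding the three groups to Eq.~(\ref{Bare}), we obtain
\begin{equation}\label{A_DRED}
A=\frac{2\pi}{\alpha}-C_2\ln\xi+\lim_{\ep\to0}\Big(\sum_{k\ge1}\frac{a_k}{\ep^k}-\ep\kappa\Big).
\end{equation}
The existence of the limit gives $a_k=\kappa_{k+1}$, which is the result of \cite{GMZ}. The value of the limit gives
\begin{equation}\label{f_DR}
f_{\DR}=-\kappa_1 .
\end{equation}

Eqs.~(\ref{Main}) and (\ref{f_DR}) are the exact form of the NSVZ relation in the $\DR$ scheme. Eqs.~(\ref{Map}) and (\ref{f_DR}) give the NSVZ coupling in terms of the $\DR$ couplings. The same calculation applies with non-minimal counterterms. It shows that in the scheme (\ref{Prescription}) the multiloop counterterm in Eq.~(\ref{Bare}) equals $\ep$ times the pole part of $\kappa$. In other words, \emph{the NSVZ scheme is obtained by minimal subtraction of the operator $\int d^4\theta\,\Sigma^2$ instead of $S_W$.}

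The pole part of a supergraph with subtracted subdivergences does not depend on the infrared regularization \cite{IRR}. So the function $\rho$ is not needed in practice, and $f_{\DR}$ is calculated as follows.

1. Perform the $D$-algebra for the massless 1PI vacuum supergraphs with $L\ge2$ loops, and omit the last integration over $d^4\theta$. This gives the integrand of ${\cal K}$.

2. Make the shift (\ref{Shift}) and extract the coefficient of $\Sigma^2/16\pi^2$. A product of the charges of two lines means that $T^A$ is inserted into both lines and the result is divided by $r$.

3. Subtract the subdivergences minimally, using any infrared rearrangement. Then $f_{\DR}$ is minus the residue of the simple pole.

By Eq.~(\ref{Main}), the $(L+1)$-loop $\DR$ $\beta$-function is determined by the anomalous dimension and these logarithmically divergent integrals, both taken up to $L$ loops.

\section{Verifications}\label{Sec_Checks}

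The integrands required in step 1 are given in section 7 of \cite{St20}. We take them with the regulator functions set to 1, without the Pauli--Villars terms, and without the overall operator $-(2\pi/r)\,d/d\ln\Lambda$. The sums that we use do not depend on the gauge parameter.

It is convenient to normalize the measure so that the one-loop bubble equals $(k^2)^{-\ep}/(16\pi^2\ep)$. This does not change the subtracted poles. Omitting the factors $16\pi^2$, we have
\begin{equation}
\int_l\frac1{(l+k)^2(l^2)^{1+n\ep}}=\frac{B_n}{(k^2)^{(n+1)\ep}},\qquad B_n=\frac{(1-2\ep)\,(1+O(\ep^3))}{(n+1)\,\ep\,(1-(n+2)\ep)} .
\end{equation}
Only two topologies will occur. The first is the two-loop sunset. The second is
\begin{equation}
I=\int_k\int_q\int_l\frac1{k^2\;q^2(q+k)^2\;l^2(l+k)^2}.
\end{equation}
Differentiation with respect to $\Sigma^2$ squares one of the propagators. Let $J_0$ be the subtracted pole part of the sunset with a squared line. Let $J_1$ and $J_2$ be those of $I$ with the line $k$ and the line $q$ squared, respectively. Passing an external momentum through one of the two coinciding propagators, we find
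\begin{align}
J_0&=\Big[B_0B_1-\frac{B_0}\ep\Big]_{\rm pole}=-\frac1{2\ep^2}+\frac1{2\ep},\nonumber\\
J_1&=\Big[B_0^2B_2-\frac{2B_0B_1}\ep+\frac{B_0}{\ep^2}\Big]_{\rm pole}=\frac1{3\ep^3}-\frac1{3\ep^2}-\frac1{3\ep},\\
J_2&=\Big[B_0B_1B_2-\frac{B_0B_1}\ep-J_0B_0\Big]_{\rm pole}=\frac1{6\ep^3}-\frac1{2\ep^2}+\frac2{3\ep}.\nonumber
\end{align}

We compare our results with the redefinition $e^2_{\DR}=e^2_{\rm NSVZ}+\delta^{(2)}+\delta^{(3)}+\ldots$ of \cite{JJN,JJP}. By Eq.~(\ref{Map}), it corresponds to
\begin{equation}\label{Compare}
f^{(1)}=8\pi^2\delta^{(2)}/e^4,\qquad f^{(2)}=8\pi^2\delta^{(3)}/e^4-C_2\delta^{(2)}/e^2 ,
\end{equation}
where $f^{(n)}$ is the term of order $n$ in $\alpha$ and $\lambda\lambda^*$. The Yukawa couplings of these papers equal $2\lambda$.

\subsection{The three-loop $\beta$-function of a general theory}

The two-loop vacuum supergraphs add up to
\begin{equation}
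{\cal K}=\int_k\int_l\frac{\frac23\tr N-e^2\,\tr\,C(R)+e^2rC_2}{k^2l^2(k+l)^2}.
\end{equation}
The first term has three matter lines. The second has two matter lines and one adjoint line, and the third has three adjoint lines. Inserting the Casimir operator into each line in turn, we obtain $\kappa_{\rm pole}=-wJ_0/16\pi^2$, where
\begin{equation}
w=\frac2r\,\tr\big(C(R)N\big)-\frac{2e^2}r\,\tr\,C(R)^2+e^2C_2\,b .
\end{equation}
The double pole gives the known two-loop $\beta$-function. The simple pole gives
\begin{equation}\label{f1}
f^{(1)}=\frac{w}{32\pi^2}=\frac14\Big[\frac1r\,\tr\big(C(R)\gamma^{(1)}_\phi\big)+\frac{C_2\,b\,\alpha}{2\pi}\Big],\qquad
\gamma_\phi^{(1)}=\frac{N}{4\pi^2}-\frac\alpha\pi C(R).
\end{equation}
This coincides with $\delta^{(2)}$ of \cite{JJN,JJP}. Hence Eq.~(\ref{Main}) reproduces the three-loop $\DR$ $\beta$-function of a general theory.

In \cite{JJN} the non-Abelian part of $\delta^{(2)}$ was inferred from the finiteness of ${\cal N}=2$ theories; here it is calculated directly. For example, without matter and with $a=C_2\alpha/4\pi$ we find $\beta=-2\alpha(3a+6a^2+21a^3+\ldots)$. This agrees with \cite{AT}, while Eq.~(\ref{NSVZ}) gives 12 instead of 21.

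\subsection{The four-loop $\beta$-function: Yukawa terms and ${\cal N}=1$ SQED}

The three-loop vacuum supergraph quartic in the Yukawa couplings is ${\cal K}=-2\,\tr N^2\cdot I$. Let $X\equiv C(R)_i{}^p\lambda^{ijk}\lambda^*_{pjl}\lambda^{mnl}\lambda^*_{mnk}$. Then
\begin{align}
\kappa_{\rm pole}&=\frac{2}{(16\pi^2)^2r}\Big[\tr\big(C(R)N^2\big)J_1+4XJ_2\Big],\nonumber\\
f^{(2)}&=\frac1{(16\pi^2)^2r}\Big[\frac23\,\tr\big(C(R)N^2\big)-\frac{16}3X\Big].
\end{align}
In the parametrization of $\delta^{(3)}$ in \cite{JJP}, the last square bracket is $2\rho_3\tr(C(R)N^2)+4\rho_2X$. So we obtain $\rho_2=-4/3$ and $\rho_3=1/3$. These are the values found in \cite{JJN} by a four-loop calculation.

The derivation of Eqs.~(\ref{Main}) and (\ref{f_DR}) applies also to SQED with $N_f$ flavors. In this case $r=1$, $C_2=0$, $T(R)=2N_f$, and the ghosts decouple. The three-loop vacuum supergraphs give
\begin{equation}
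{\cal K}=e^4\Big[\,2N_f^2I_B+4N_f(I_B-I_A)\Big].
\end{equation}
Both $I_A$ and $I_B$ have the topology of $I$. In $I_A$ the line $k$ and one line of each bubble are charged. In $I_B$ the four lines of the bubbles are charged. Therefore,
\begin{equation}
\kappa_{\rm pole}=-\Big(\frac\alpha{4\pi}\Big)^2\Big[\,8N_f^2J_2+4N_f(2J_2-J_1)\Big],
\end{equation}
and, together with Eq.~(\ref{f1}),
\begin{equation}\label{f_SQED}
f=-\frac{N_f\alpha}{2\pi}+\frac{\alpha^2}{\pi^2}\Big(\frac{N_f^2}3+\frac{5N_f}{12}\Big)+O(\alpha^3).
\end{equation}
For SQED the formula of \cite{JJP} reads $(16\pi^2)^3\delta^{(3)}=8e^8[\rho_3N_f-\rho_2(N_f^2+N_f)]$. By Eq.~(\ref{Compare}), it coincides with Eq.~(\ref{f_SQED}).

\subsection{${\cal N}=1$ SQED at large $N_f$ in all loops}

Let $N_f\to\infty$ at fixed $s=N_f\alpha/2\pi$. The leading vacuum supergraphs are closed chains of matter bubbles joined by gauge propagators. After one matter line is squared, the rest of the supergraph is the renormalized matter self-energy $\Delta G(q)$ of order $1/N_f$. Setting $\mu=1$, we have, up to finite terms,
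\begin{equation}
\kappa=-2N_f\cdot16\pi^2\int_{q^2>1}\frac{\Delta G(q)}{q^4}.
\end{equation}

The chain is summed by the method of \cite{PP}. The result is
\begin{equation}
\Delta G=\delta Z_\phi-\frac\alpha{2\pi}\sum_{n\ge0}s^n\,{\cal D}_n\Big[\frac{\eta(u)}{u\,(q^2)^{u}}\Big],\qquad
{\cal D}_n[\varphi]\equiv\frac1{\ep^n}\sum_{j=0}^n(-1)^j\binom nj\varphi\big((j+1)\ep\big),
\end{equation}
where
\begin{equation}
\eta(u)=\frac{\Gamma(1-u)\Gamma(1+u)\Gamma(2-2\ep)}{\Gamma(1+u-\ep)\Gamma(2-u-\ep)\Gamma(1-\ep)\Gamma(1+\ep)} .
\end{equation}
We will need the values $\eta(-\ep)=1-2\ep$ and
\begin{equation}
\eta(0)=g(\ep)\equiv\frac{\Gamma(2-2\ep)}{\Gamma(2-\ep)\Gamma(1-\ep)^2\Gamma(1+\ep)} .
\end{equation}

The finite difference ${\cal D}_n$ produces no poles when it acts on a regular function, while
\begin{equation}
{\cal D}_n\Big[\frac1u\Big]=\frac1{(n+1)\ep^{n+1}},\qquad {\cal D}_n\Big[\frac1{u+\ep}\Big]=\frac1{(n+1)(n+2)\ep^{n+1}} .
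\end{equation}
Hence $\delta Z_\phi$ is the pole part of $(\alpha/2\pi)\sum_n s^ng(\ep)/((n+1)\ep^{n+1})$, and $\gamma_\phi=-2s\,g(s)/N_f$.

The last integration replaces $(q^2)^{-u}$ by $g(\ep)/(u+\ep)$. We use the decomposition
\begin{equation}
\frac{\eta(u)}{u(u+\ep)}=\frac{g(\ep)}{\ep u}-\frac{1-2\ep}{\ep(u+\ep)}+\mbox{regular terms}.
\end{equation}
Let $g_n$ and $E_n$ be the Taylor coefficients of $g(x)$ and $E(x)\equiv(1-2x)g(x)$. Then
\begin{equation}
\kappa=2\sum_{n\ge1}\frac{s^n}{n}\Big[\frac{g_n}{\ep}-\frac{E(\ep)}{(n+1)\,\ep^{n+1}}\Big]+\mbox{finite terms},\qquad
f=2\sum_{n\ge1}\frac{s^n}n\Big[\frac{E_n}{n+1}-g_n\Big].
\end{equation}
The first two terms, $f=-s+4s^2/3+\ldots$, agree with Eq.~(\ref{f_SQED}).

At this order $ds/d\ln\mu=2s^2$, so that $df/d\ln\mu=4\int_0^sE(x)\,dx-4s\,g(s)$. In Eq.~(\ref{Main}) the second term cancels the contribution of the anomalous dimension, and we obtain
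\begin{equation}
\frac\beta{\alpha^2}=\frac{N_f}\pi\Big[1+\frac2{N_f}\int_0^s(1-2x)\,g(x)\,dx+O(N_f^{-2})\Big].
\end{equation}
This is the all-loop $\DR$ result of Ferreira, Jack, Jones and North \cite{FJJN}, who found it by summing two-point superdiagrams.

\section{Conclusion}

We have shown that an all-loop NSVZ scheme can be defined without reference to a particular ultraviolet regularization. With a covariant infrared cutoff, the two-point function of the background gauge superfield at vanishing momentum depends on the cutoff only through one-loop chiral traces. Its renormalization group equation is therefore Eq.~(\ref{Main}), and the normalization condition (\ref{Prescription}) turns it into the NSVZ equation. This extends the result of \cite{St20} from higher covariant derivatives to all invariant regularizations.

For dimensional reduction the condition amounts to minimal subtraction of the operator $\int d^4\theta\,\Sigma^2$. The $\DR$ scheme differs from this NSVZ scheme because it leaves the simple pole of the coefficient of $\Sigma^2$ unsubtracted. Eqs.~(\ref{Map}) and (\ref{f_DR}) give the all-order redefinition sought in \cite{JJN}.

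Two limitations should be kept in mind. The statements about dimensional reduction hold in the orders in which this regularization is consistent. Also, we have not proved that $f_{\DR}$ is independent of the gauge parameters $Y$ in all loops. This is not needed for Eq.~(\ref{Main}) or for the construction of the scheme, and no such dependence appears in the terms calculated above.

\end{document}
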